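\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\ls}{\mathtt{s}}
\newcommand{\nil}{\mathrm{nil}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{question}{Question}

\begin{document}
\sloppy

\title{On a mixing cellular automaton whose perturbations spread logarithmically}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a reversible cellular automaton on a full shift which is topologically mixing and whose $n$-th iterate has radius $O(\log n)$. No sensitive cellular automaton has a smaller order of growth. Its Lyapunov exponents vanish at every point and for every measure, and its topological entropy is zero. So chaos in the sense of Devaney does not force a cellular automaton to have positive entropy, and the conjecture of Bressaud and Tisseur on surjective sensitive automata and the Parry measure is false. The automaton is made of finite periodic systems which fuse and split. An arithmetic condition on their periods guarantees that they meet.
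\end{abstract}

\section{Introduction}

Disorder in a one-dimensional cellular automaton can be described in two ways. The qualitative notions, such as sensitivity, transitivity and mixing, say that perturbations eventually travel arbitrarily far \cite{Ku}. The quantitative ones, the Lyapunov exponents of Shereshevsky \cite{Sh} and Tisseur \cite{Ti} and the entropy, say how fast they travel and how much information they carry. One would like to know whether the first kind of disorder forces the second.

It does for positively expansive automata \cite{FMM,BT}. Bressaud and Tisseur \cite{BT} found a sensitive automaton whose average exponents vanish for a specially chosen invariant measure. Their automaton is not surjective, and they proposed two conjectures that would limit the phenomenon. According to their Conjecture~2, a sensitive surjective automaton on an irreducible subshift of finite type has positive average exponents for the Parry measure. According to their Conjecture~3, every sensitive automaton has a positive exponent at some point. Hotanen \cite{Ho} disproved the latter, using aperiodic Turing machines.

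Slow propagation has also been studied for automorphisms of shifts. Cyr, Franks and Kra \cite{CFK} call an automorphism \emph{range distorted} when the radius of its iterates grows sublinearly, and they show that its entropy is then zero. Guillon and Salo \cite{GS} obtained logarithmic growth on a full shift from the SMART Turing machine of Cassaigne, Ollinger and Torres-Avil\'es \cite{COT}. Callard and Salo \cite{CS} then obtained distortion in the group-theoretic sense. In these two constructions the configuration is divided into regions whose boundaries never move, so the automata are not sensitive.

To our knowledge it was not known whether a transitive cellular automaton can have zero speed everywhere, or even zero topological entropy. Both are possible. We write $r(F)$ for the radius of $F$.

\begin{thm}\label{main}
There are a finite alphabet $A$ with $|A|\ge2$, a reversible cellular automaton $F$ on $A^\ZZ$ and a constant $C$ such that $F$ is topologically mixing and
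\[ r(F^n)\le C\log(|n|+1)\qquad\text{for all } n\in\ZZ. \]
\end{thm}

\begin{cor}\label{cons}
This automaton is sensitive and its periodic points are dense. Its pointwise Lyapunov exponents vanish everywhere, its average exponents vanish for every measure, and its topological entropy is zero.
\end{cor}

The Parry measure of the full shift is the uniform measure, so Conjecture~2 of \cite{BT} is false. Conjecture~3 remains false for reversible mixing automata. The logarithm cannot be improved (Proposition~\ref{lower}). Mixing is meant in the topological sense throughout: we do not claim that the uniform measure is ergodic for $F$.

Here is an outline of the dynamics. A configuration is cut by walls into \emph{zones}, each containing one head. A zone runs through a cycle. Once in this cycle it presents its head to one of its two walls, always the same one, and we say accordingly that it has type $\tL$ or $\tR$. When two neighbours present their heads to their common wall at the same time, they fuse into a longer zone, which has a type of its own. The longer zone splits again in the course of its cycle.

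$\bullet$ Perturbations are slow. A zone communicates through one wall only, so a perturbation can advance only by creating longer and longer zones. A newly fused zone of length $n$ needs a time exponential in $n$ before it can communicate.

$\bullet$ The automaton is transitive, because any two words can be absorbed into the cycle of the same long zone. Mixing comes from switching once between two coprime periods.

$\bullet$ The main difficulty is that a reversible head cannot wait for its neighbour. Two neighbours whose periods have a common factor may miss each other forever, and would then form a blocking word. Since we work on a full shift, this must be excluded for all zones and all initial phases. We arrange that every period of type $\tL$ is a power of $3$, while every period of type $\tR$ is prime to $3$. To keep its period exact, a zone of type $\tL$ computes how much time it will spend split, and shortens the rest of its cycle by that amount.

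Several tools are borrowed. The slow head is SMART \cite{COT}, whose logarithmic movement was shown in \cite{GS}. The division into zones with one head each follows \cite{KO,GS}. Touring the tree of an irreversible computation in order to make it reversible is the idea of \cite{Si,LMT}, and recording a history is Bennett's \cite{Be}. The only results quoted without proof in the construction are Kleene's recursion theorem and the fact that strong shift equivalence implies conjugacy.

\section{Definitions and notations}

\subsection{Symbolic systems and cellular automata}

Let $A$ be a finite set and give $A^\ZZ$ the product topology. We write $x(i,j)$ for the word $x_i\ldots x_j$. A \emph{cellular automaton} on a subshift $X\subset A^\ZZ$ is a continuous map $F\colon X\to X$ that commutes with the shift. It is \emph{reversible} if it is bijective. Its \emph{radius} $r(F)$ is the least $r$ such that $x(-r,r)$ determines $F(x)_0$. We put
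\[ R_F(n)=\max_{1\le i\le n} r(F^i). \]
A conjugacy of subshifts changes all the numbers $r(F^n)$ by at most a common additive constant.

\subsection{Sensitivity and mixing}

The automaton is \emph{sensitive} if there is $k$ with the following property: every neighbourhood of every $x$ contains a point $y$ such that $F^n(x)(-k,k)\ne F^n(y)(-k,k)$ for some $n\ge0$. It is \emph{topologically mixing} if, for all nonempty open sets $U$ and $V$, we have $F^n(U)\cap V\neq\emptyset$ for all large $n$.

\subsection{Lyapunov exponents}

Following \cite{Ti,BT}, let $I_n^+(x)$ be the least $s\ge0$ such that no change of $x$ to the left of $-s$ affects the coordinates $\ge0$ of $F(x),\dots,F^n(x)$. Define $I_n^-(x)$ symmetrically. The pointwise and average exponents are
\[ \lambda^\pm(x)=\liminf_{n\to\infty}\frac{I_n^\pm(x)}n,\qquad
I_\mu^\pm=\liminf_{n\to\infty}\frac1n\int I_n^\pm\,d\mu. \]
Clearly $I_n^\pm(x)\le R_F(n)$ for every $x$.

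\section{Radius, Lyapunov exponents and entropy}

Let $P_k(n)$ be the number of sequences $\big(F^i(x)(-k,k)\big)_{0\le i<n}$ with $x\in A^\ZZ$. Such a sequence is determined by $x(-k-R_F(n),k+R_F(n))$, so
\begin{equation}\label{count}
P_k(n)\le |A|^{2k+1+2R_F(n)}.
\end{equation}
The following Morse--Hedlund argument is known; see \cite{CFKP}.

\begin{pro}\label{lower}
If $F$ is a sensitive cellular automaton on $A^\ZZ$, then $|A|^{2R_F(n)+1}>n$ for all $n\ge1$.
\end{pro}

\paragraph{Proof}
Otherwise $P_0(n)\le n$, so $P_0(m+1)=P_0(m)$ for some $m<n$. Each sequence $(F^i(x)_0)_{i\ge0}$ is then determined by its first $m$ terms. There are finitely many such sequences, so $F^i=F^j$ for some $i<j$, and $F$ is not sensitive.
\hfill$\Box$

\paragraph{Proof of Corollary \ref{cons}}
A mixing map on a space with more than one point is sensitive. A reversible automaton permutes the finitely many configurations of each spatial period, so its periodic points are dense. The exponents vanish because $I_n^\pm\le C\log(n+1)$. By (\ref{count}) each $P_k$ grows polynomially, so the topological entropy is zero.
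\hfill$\Box$

\section{A slow head}\label{smart}

We recall the SMART machine, adapted to finite tapes. Each cell of a finite row either contains $0$, $1$ or $2$, or is a \emph{barrier}. Both ends of the row count as barriers. A cell is \emph{solid} if it is a barrier or contains $1$ or $2$. The head sits between two cells and faces one of them, in mode $B$ or in mode $P$. It can \emph{turn}, staying where it is, or \emph{pass} over the cell it faces, keeping its direction.
\[
\begin{array}{cl|lc}
\text{mode}&\text{cell faced}&\text{action}&\text{new mode}\\ \hline
B&0&\text{write $1$, turn}&B\\
B&\text{solid}&\text{turn}&P\\
P&0&\text{write $2$, pass}&B\\
P&1&\text{write $0$, pass}&B\\
P&2&\text{write $0$, turn}&P\\
P&\text{barrier}&\text{turn}&P
\end{array}
\]
Put $\tau(k)=(3^{k+1}-3)/2$, so that $\tau(0)=0$ and $\tau(k+1)=3\tau(k)+3$.

\begin{lem}\label{cross}
Suppose that the head has a block of $k$ zeros in front of it, and that either
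\begin{itemize}
\item[(a)] it is in mode $B$ and the cell behind it is solid, or
\item[(b)] it is in mode $P$ and the cell following the block is solid.
\end{itemize}
After $\tau(k)$ steps the head is on the other side of the block, with the same direction and mode, and the tape is restored. Until then it passes no cell outside the block and faces no barrier in mode $P$. In case (a) it does not face the cell following the block until then either.
\end{lem}

\paragraph{Proof}
The case $k=0$ is trivial. Consider a block of length $k+1$.

In case (a) the head crosses $k$ zeros by (a), writes $1$ in the last cell, and crosses back by (a). It turns at the solid cell, crosses by (b), and erases the $1$ while passing it.

In case (b) it writes $2$ in the first cell and crosses the other $k$ zeros by (a). It turns at the solid cell, crosses back by (b), erases the $2$, and crosses once more by (b).

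Both sequences take $3\tau(k)+3$ steps, and the remaining assertions pass to them by induction.
\hfill$\Box$

\begin{lem}\label{slow}
From any configuration, the head moves by $O(\log(t+2))$ in $t$ steps, with an absolute constant. It eventually faces, in mode $P$, each of the two barriers that enclose it.
\end{lem}

\paragraph{Proof}
Call a configuration a \emph{checkpoint} unless the head faces a $0$ in mode $P$. A checkpoint occurs within one step. Its \emph{gap} is the maximal block of zeros, possibly empty, just behind the head. Lemma~\ref{cross} leads from each checkpoint to a later one as follows.
\begin{itemize}
\item Mode $B$ facing $0$: the head writes $1$, crosses the gap twice, erases the $1$ and passes. The gap gains a cell.
\item Mode $P$ facing $1$: the head erases it and passes. The gap gains a cell.
\item Mode $P$ facing $2$: the head erases it and crosses the gap. The new gap contains the old one and the erased cell.
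\item Mode $B$ facing a solid cell, or mode $P$ facing a barrier: the head crosses the gap and faces its other end in mode $P$. The gap is unchanged.
\end{itemize}
So these gaps are nested, and they keep growing until both ends are barriers. The head then faces these barriers alternately in mode $P$. This proves the second assertion.

Let $k$ be least with $\tau(k)\ge t$. Between two of the checkpoints above, the head stays within one cell of the earlier gap. Hence it moves by $k+O(1)$ at most before the first checkpoint whose gap is longer than $k$. From such a checkpoint, the table shows that within three steps the head is in mode $B$, with a solid cell behind it and at least $k$ zeros in front. By Lemma~\ref{cross}(a) it stays among $k$ cells for the next $t$ steps. The total displacement is at most $2k+O(1)$.
\hfill$\Box$

\section{The model: a weighted forest}

\subsection{Zones, roots and junctions}

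Let $\Gamma$ be a finite set of \emph{letters} and $Q$ a finite set of \emph{states}. A \emph{zone} is a word $\alpha q\beta$ with $\alpha,\beta\in\Gamma^*$ and $q\in Q$. Its \emph{tape} is $\alpha\beta$, with cells numbered from $1$, and its \emph{head} is at position $|\alpha|$. A partial map on zones is \emph{local} if it is given by length-preserving rewriting rules that read and modify only a bounded window around the head. A rule may see an end of the tape that lies in its window.

We single out three states $q_L,q_R,q_J$ and two letters $\la,\lb$.
\begin{itemize}
\item An \emph{$\tR$-root} is a zone $\alpha q_R$, and an \emph{$\tL$-root} is a zone $q_L\beta$. We write $\rho_n=\la^nq_R$.
\item A \emph{junction} is a zone $z=\alpha\,\la\la\,q_J\,\beta$. Its \emph{children} are the roots $z^-=\alpha q_R$ and $z^+=q_L\beta$.
\end{itemize}
Suppose that $\phi$ is a local map, defined exactly on the zones that are not roots, under which every zone reaches a root. The edges $\{z,\phi(z)\}$ then form a forest of finite trees, with one tree $\mathcal T(r)$ for each root $r$. The \emph{type} of a zone, $\tL$ or $\tR$, is that of its root. We define the \emph{weight} of a root, by induction on its length, as
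\begin{equation}\label{weight}
w(r)=3\,|\mathcal T(r)|+\sum_{z\in\mathcal T(r),\ z\text{ a junction}}2\,w(z^-)\,w(z^+).
\end{equation}
Every weight is a multiple of $3$.

\begin{pro}\label{forest}
There are $\Gamma$ and $Q$ with $|Q|=|\Gamma|^2/6$, and a map $\phi$ as above, with the following properties.
\begin{itemize}
\item[(F1)] If two zones are at distance at most $s$ in the forest, their heads are at distance $O(\log(s+2))$.
\item[(F2)] On the path from a junction with $n$ cells to its root, there are two zones whose heads are at distance at least $n-2$.
\item[(F3)] The weights of the $\tL$-roots are powers of $3$, and they are unbounded.
\item[(F4)] Let $z=\alpha\,\la\la\,q_J\,\beta$ be a junction with $n$ cells. If $\beta$ is empty or begins with $\lb$, the root of $z$ is $\rho_n$. If $\alpha\notin\la^*$, then $z$ has type $\tR$.
\item[(F5)] For every $m\ge0$ there is a junction $z$ of type $\tL$ such that $z^-=\rho_m$ and the tape of the root of $z$ begins with $\lb$.
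\end{itemize}
\end{pro}

The rest of this section proves the proposition. Each tree of type $\tL$ will be a single reversible computation with some leaves attached, so that we can count its vertices exactly. Every other zone will be sent to an $\tR$-root by an erasing procedure.

\subsection{The letters}

The construction depends on a partial recursive function $f$, chosen in Section~\ref{choice}. From an index for $f$ we can effectively build a deterministic Turing machine $T$ of the following form.

It works on the cells $1,2,\ldots$, can recognise cell $1$, never leaves the tape, and moves by at most one cell per step. A transition always applies. In the final state the transitions change nothing. The number of tape symbols is even, and they include a blank, $1$ and $\star$. Started on cell $1$ or $2$ of a blank tape, $T$ never reaches its final state. Started on cell $m+3$, it reaches it if and only if $f(m)$ is defined. In that case its head ends on cell $m+3$, this cell contains the only $\star$, the cells $1,\dots,m+2$ are blank, and exactly $f(m)$ cells contain $1$.

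Let $\Delta$ be the set of transitions of $T$. A \emph{control} is a triple
\[ (d,\delta,\epsilon)\in\{\leftarrow,\rightarrow\}\times(\Delta\cup\{\nil\})\times\{0,1\}. \]
A letter of $\Gamma$ has four tracks:
\begin{itemize}
\item the \emph{first clock}, holding $0$, $1$, $2$ or a control; in the last case the cell is \emph{marked};
\item the \emph{second clock}, holding $0$, $1$ or $2$;
\item the \emph{work track}, holding a symbol of $T$ and possibly a state of $T$;
\item the \emph{history}, which is void or holds an element of $\Delta\cup\{\nil\}$.
\end{itemize}
The letter $\lb$ has $0$ on both clocks, a blank with no state on the work track, and void history. The letter $\ls$ differs from $\lb$ only by carrying the initial state of $T$. The letter $\la$ differs from $\lb$ only by having history $\nil$.

The set $Q$ contains $q_L,q_R,q_J$, six \emph{leaf states}, and four copies of the four states (direction and mode) of the slow head. One copy forms the \emph{run states}, and the other three are the \emph{erasing states}. Since $|\Gamma|$ is a large multiple of $6$, we can add unused states so that $|Q|=|\Gamma|^2/6$.

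\subsection{The runs}

A \emph{station at cell $i$} is a zone in which cell $i$ is marked and the head is just to its left, in the run state that faces left in mode $B$. Define a local partial map $N_0$ by three rules.

\begin{itemize}
\item[(N1)] An $\tL$-root whose first letter is $\lb$ or $\ls$ goes to the station at cell $1$ with control $(\rightarrow,\nil,\epsilon)$. Here $\epsilon=1$ if and only if cell $1$ is the last cell.
\item[(N2)] In a run state, the head follows the table of Section~\ref{smart} on the first clock, with marked cells acting as barriers, unless it faces a barrier in mode $P$.
\item[(N3)] Suppose that the head, in a run state of mode $P$, faces right towards a cell $i$ marked with $(d,\delta,\epsilon)$. The mark is replaced by $0$ and we go to a new station. The control is kept except for the changes stated.
\begin{itemize}
\item Let $d={\leftarrow}$. If $\delta=\nil$ and cell $i$ carries a state of $T$, one step of $T$ is performed, and $\delta$ becomes the transition used. In either case the new station is at $i-1$ if $i>1$, and at $1$ with $d={\rightarrow}$ if $i=1$.
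\item Let $d={\rightarrow}$ and let cell $i$ have nonvoid history. The new station is at $i+1$.
\item Let $d={\rightarrow}$, let cell $i$ have void history, and let cell $i+1$ be \emph{fresh}. Then $\delta$ is written as the history of cell $i$. The new station is at $i$ with control $(\leftarrow,\nil,\epsilon')$, where $\epsilon'=1$ if and only if $i+1$ is the last cell.
\end{itemize}
Here cell $i+1$ is fresh if it contains $\lb$. It is also fresh if it contains $\ls$, provided that $\delta=\nil$ and cell $i$ carries no state of $T$.
\end{itemize}
In all other cases $N_0$ is undefined. It is also undefined if a required cell is missing, if the cell to be marked does not hold $0$ on the first clock, or if $T$ would move to a cell that already carries a state.

\begin{lem}\label{runs}
Every $N_0$-orbit is finite, and in $t$ steps the head moves by $O(\log(t+2))$.
\end{lem}

\paragraph{Proof}
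Before the first station, only (N1) or (N2) and one use of (N3) can occur, and Lemma~\ref{slow} applies. Consider a station with exactly $k$ zeros of the first clock between the head and the nearest solid cell on its left. By Lemma~\ref{cross} the head crosses these zeros, turns, and crosses back. Rule (N3) is then tried with the tape unchanged. This \emph{call} consists of
\begin{equation}\label{call}
2\tau(k)+2=3^{k+1}-1
\end{equation}
zones, the station included.

Successive stations are at distance at most one, and only cells holding $0$ get marked. So the solid cell on the left is the same for all later stations. Let $k_0$ be least with $\tau(k_0)\ge t$. The calls with $k<k_0$ stay within $k_0$ cells of that solid cell. A call with $k\ge k_0$ keeps the head among $k_0$ cells for $t$ steps. This gives the bound.

Finally, each change of $d$ from $\rightarrow$ to $\leftarrow$ fills a void history, and histories are never erased. Between two such changes the stations move left and then right. Hence the orbit is finite.
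\hfill$\Box$

\medskip
The orbit of an $\tL$-root $q_L\beta$ is easy to describe. Let $k$ be the length of the longest prefix of $\beta$ that consists of letters $\lb$ and at most one $\ls$. The orbit has $k$ \emph{rounds}. Round $j$ is made of the stations at $j-1,\dots,1$ with $d={\leftarrow}$, then the stations at $1,\dots,j$ with $d={\rightarrow}$, each followed by its call. The bit $\epsilon$ equals $1$ in round $j$ exactly when $j$ is the last cell. If the prefix has $\ls$ in cell $j_0$, then $T$ starts on that cell and makes one step in each round $j>j_0$. After this step its head is in a cell $\le j$, so $T$ behaves as it would on a blank tape.

Along such an orbit, every step can be undone by looking near the head.
\begin{itemize}
\item After (N2), the mode and the cell behind the head tell which line of the table was used. That cell is marked in mode $B$ only at a station.
\item A station at $i>1$ with $d={\rightarrow}$ follows the station at $i-1$. For $i=1$, it follows the root if cell $1$ has void history, and the leftward station at $1$ otherwise.
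\item A station at $i$ with $d={\leftarrow}$ opens a round if cell $i+1$ has void history. In that case the previous $\delta$ is the history of cell $i$, and the previous $\epsilon$ is $0$. Otherwise it follows the station at $i+1$.
\item A step of $T$ was made on leaving a leftward station at $i'$ exactly when now $\delta\ne\nil$ and the head of $T$ is where $\delta$ sends it from $i'$. The transition $\delta$ tells how to undo that step.
\end{itemize}
These prescriptions define a local partial map $N^-$. Let $N$ be the restriction of $N_0$ to the zones $z$ such that $N^-(N_0(z))=z$. Then $N$ is injective, both $N$ and $N^{-1}$ are local, and $N$ agrees with $N_0$ on the orbits of $\tL$-roots.

\subsection{Leaves and erasing}

A station is \emph{firing} if $d={\rightarrow}$, $\epsilon=1$, and $\delta$ is a transition from the final state of $T$. For a station at cell $i$, put
\[
\nu=\begin{cases}
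6&\text{if $i=1$, $d={\rightarrow}$ and cell $1$ has void history,}\\
4&\text{if $i=1$, $d={\rightarrow}$ and cell $1$ has nonvoid history,}\\
0&\text{if $i>1$, the station is firing and cell $i$ has work symbol $1$,}\\
1&\text{otherwise.}
\end{cases}
\]
The \emph{leaves} of the station are the zones obtained by replacing its state with one of the first $\nu$ leaf states. A firing station whose cell has work symbol $\star$ has one more leaf, obtained by replacing its state with $q_J$.

The three copies of erasing states define three stages. In all of them the only barriers are the ends of the tape, and a mark is read as $1$.
\begin{enumerate}
\item The slow head runs on the first clock until it faces the right end. Then stage 2 begins.
\item It continues on the first clock until it faces the left end. In every cell that it faces, it resets the other three tracks to those of $\la$. Then stage 3 begins, with the head facing right in mode $B$.
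\item It runs on the second clock, and resets the first clock to $0$ in every cell that it faces. When it faces the right end, the state becomes $q_R$.
\end{enumerate}
Each stage terminates, by Lemma~\ref{slow}. A zone with $n$ cells that starts in stage~1 ends at $\rho_n$. Indeed, the head passes every cell in stage~2. So stage~3 is a crossing of $n$ zeros as in Lemma~\ref{cross}(a), which passes every cell and restores the second clock.

We can now define $\phi$ on a zone $z$ that is not a root.
\begin{itemize}
\item If $z$ is a leaf, $\phi(z)$ is its station.
\item If $z$ is in the image of $N$, then $\phi(z)=N^{-1}(z)$.
\item If $z$ is in an erasing state, $\phi(z)$ is the next step of the erasing.
\item Otherwise $\phi$ replaces the state with the stage~1 state that faces right in mode $B$.
\end{itemize}
This map is local. As $N$ is injective and has finite orbits, its backward orbits are finite as well. A $\phi$-orbit therefore consists of at most one step from a leaf, a reversed piece of an $N$-orbit, one change of state, and the three stages, some of which may be absent. So every zone reaches a root. A path in the forest is made of two pieces of $\phi$-orbits, so Lemmas~\ref{slow} and~\ref{runs} give (F1).

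\subsection{The weights and the choice of $f$}\label{choice}

Let $\xi$ be an $\tL$-root whose orbit has $k$ rounds. Its tree consists of its $N$-orbit and of the leaves of the stations on this orbit. If $k=0$, the tree is a single vertex and $w(\xi)=3$.

Let $k\ge1$, and suppose first that no station of the orbit is firing. By (\ref{call}), a station at cell $i$ accounts for $3^i-1+\nu$ vertices. Round $j\ge2$ thus accounts for
\[ \sum_{i=1}^{j-1}3^i+\sum_{i=1}^{j}3^i+3=2\cdot3^j \]
vertices, and round $1$ accounts for $2\cdot3+2$. Adding the root, we get
\[ |\mathcal T(\xi)|=3+\sum_{j=1}^k2\cdot3^j=3^{k+1}. \]
The tree contains no junction, so $w(\xi)=3^{k+2}$.

Suppose now that some station is firing. Then $\xi=q_L\lb^{m+2}\ls\lb^l$ for some $m,l\ge0$, and $T$ has reached its final state before the last round. The firing stations are exactly the rightward stations of that round. Compared with the previous count, $f(m)$ leaves are lost, and one leaf is gained at cell $m+3$.

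At that station the cells $1,\dots,m+2$ contain $\la$, because $T$ has left them blank and made no step in the first $m+2$ rounds. So the new leaf is a junction $z=\la^{m+2}q_J\beta$, with $z^-=\rho_m$. The word $\beta$ begins with a marked letter, so $w(z^+)=3$. By (\ref{weight}),
\[ w(\xi)=3\big(3^{k+1}-f(m)+1\big)+6\,w(\rho_m). \]
This equals $3^{k+2}$ provided that
\begin{equation}\label{fix}
f(m)=1+2\,w(\rho_m).
\end{equation}

The right side of (\ref{fix}) depends on the chosen index of $f$. For every index, however, the forest is well defined and its rules are obtained effectively, and $w(\rho_m)$ is a finite computation. So the right side is a total recursive function of the index and of $m$. Kleene's recursion theorem \cite[Chapter~11]{Ro} states that for every recursive function $h(e,m)$ there is $e$ such that the function with index $e$ is $m\mapsto h(e,m)$. Hence there is an index for which (\ref{fix}) holds for all $m$. We fix such an index.

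Property (F3) follows, the weights of the roots $q_L\lb^k$ being unbounded. As $f$ is total, the last round for $q_L\lb^{m+2}\ls\lb^l$ fires when $l$ is large, which gives (F5).

A junction whose word $\beta$ does not begin with a marked letter is not a leaf. It goes directly to stage~1, and then to $\rho_n$. We also saw that every junction of type $\tL$ has $\alpha\in\la^*$. This gives (F4).

Finally, the path from a junction of type $\tR$ goes through all three stages, so its head visits both ends of the tape. A junction of type $\tL$ with $n$ cells belongs to round $n$. Its path contains the station at cell $n-1$ and the root, whose heads are at distance $n-2$. This gives (F2), and Proposition~\ref{forest} is proved.

\section{The cellular automaton and its cycles}

\subsection{The cellular automaton}

Put $g=|\Gamma|$, and consider a graph with two vertices $1$ and $2$. Each vertex carries $g$ loops, labelled by a copy of $\Gamma$. There are $g^2/2$ edges from $1$ to $2$, called \emph{heads} and labelled by $Q\times\{0,1,2\}$. There are two edges from $2$ to $1$, called \emph{walls} and labelled $\#_0$ and $\#_1$. Let $X$ be the edge shift of this graph. Since
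\[
\begin{pmatrix}g&g^2/2\\2&g\end{pmatrix}=\begin{pmatrix}g/2\\1\end{pmatrix}\begin{pmatrix}2&g\end{pmatrix},
\qquad
\begin{pmatrix}2&g\end{pmatrix}\begin{pmatrix}g/2\\1\end{pmatrix}=2g,
\]
the subshift $X$ is conjugate to the full shift on $2g$ symbols \cite[Theorem~7.2.7]{LM}. It is therefore enough to construct $F$ on $X$.

Between two consecutive walls we read a zone $z$ together with a \emph{phase} $j\in\{0,1,2\}$. We denote this pair by $(z,j)$. We triple the forest by using the edges
\[ (z,0)\to(z,1),\qquad (z,1)\to(z,2),\qquad (z,2)\to(\phi(z),0), \]
the last one when $z$ is not a root. There is one exception: \emph{if $z$ is an $\tR$-root followed by the wall $\#_i$, the edge $(z,i)\to(z,i+1)$ is removed.}

Take a radius large enough for the rules of $\phi$. Sort the edges into finitely many classes according to the window of this radius around the head of the source. Windows are cut at the walls, whose subscripts are ignored apart from the exception. All the edges of a class replace the same word $u$ by the same word $u'$, and the phases in $u$ and $u'$ differ. A zone has only one head, so it contains at most one occurrence of $u$ or $u'$. Exchanging $u$ and $u'$ wherever they occur is thus an automorphism of $X$ of order two. Let $\iota_1,\dots,\iota_M$ be these involutions, and put
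\[ G=\iota_M\circ\dots\circ\iota_1. \]

Next, let $J$ permute cyclically, wherever they occur, the five words
\begin{equation}\label{five}
\begin{aligned}
&(q_R,0)\#_0(q_L,0)\ \mapsto\ (q_R,1)\#_1(q_L,0)\ \mapsto\ (q_R,2)\#_0(q_L,0)\\
&\qquad\mapsto\ (q_R,2)\#_1(q_L,0)\ \mapsto\ \la\la(q_J,0)\ \mapsto\ (q_R,0)\#_0(q_L,0).
\end{aligned}
\end{equation}
They are paths of length three from vertex $1$ to vertex $2$, and two different occurrences cannot overlap. So $J$ is an automorphism of $X$. Our automaton is
\[ F=J\circ G. \]
We call $\iota_1,\dots,\iota_M,J,J^{-1}$ the \emph{moves}. A move \emph{touches} a wall if it is $J^{\pm1}$ and the wall lies in an occurrence of a word of (\ref{five}).

\subsection{Complete sentences}

A \emph{sentence} is a finite sequence of zones with phases, separated by walls. To \emph{reduce} it, forget the phases and the subscripts of the walls. Then replace a zone of type $\tR$, the next wall and a following zone of type $\tL$ by the junction whose children are the roots of these two zones. This preserves the number of sites. Two different reductions involve disjoint pairs of zones, so they commute. Hence each sentence has a unique irreducible form, and the types in this form read $\tL^a\tR^b$.

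A sentence is \emph{complete} if its irreducible form is a single zone, called its \emph{top}. The root and the type of the sentence are those of its top. Let $\Omega(r)$ be the set of complete sentences with root $r$. The sentences with at least two zones and with top $z$ exist only when $z$ is a junction. They are exactly the words
\[ u\,\#_i\,v,\qquad u\in\Omega(z^-),\quad i\in\{0,1\},\quad v\in\Omega(z^+). \]
Comparing with (\ref{weight}), we get $|\Omega(r)|=w(r)$.

\begin{lem}\label{ends}
In a complete sentence, every proper initial sequence of zones reduces to zones of type $\tR$, and every proper final sequence reduces to zones of type $\tL$. Consequently, a move can touch the wall on the left of the sentence only if the sentence is a single $\tL$-root, and the wall on its right only if it is a single $\tR$-root.
\end{lem}

\paragraph{Proof}
Write the sentence as $u\#_iv$ as above. A proper initial sequence is a proper initial sequence of $u$, or $u$ itself, or $u$ followed by a proper initial sequence of $v$. Induction gives the first claim, and final sequences are symmetric. In particular, a complete sentence with at least two zones begins with a zone of type $\tR$ and ends with one of type $\tL$. The last claim follows from (\ref{five}).
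\hfill$\Box$

\begin{lem}\label{moves}
Suppose that the interval between two walls carries a complete sentence, and that a move touches neither wall. After the move the interval carries a complete sentence whose top is equal to the old top or adjacent to it in the forest.
\end{lem}

\paragraph{Proof}
An involution $\iota_c$ moves each zone along at most one edge, so it preserves the root of each zone. It can therefore change the top only when the sentence is a single zone. The moves $J^{\pm1}$ perform reductions, inverse reductions, and changes of phases and subscripts. None of these changes the top.
\hfill$\Box$

\subsection{Periods}

Let $F_i$ be the permutation of $\Omega(r)$ induced by $F$ when the sentence is followed by $\#_i$ and $J$ is not applied at the two outer walls. For an $\tL$-root $r$ it does not depend on $i$, and we denote it by $F_*$.

\begin{pro}\label{cycles}
If $\xi$ is an $\tL$-root, then $F_*$ has a single cycle on $\Omega(\xi)$. If $\rho$ is an $\tR$-root, then $F_i$ has two cycles on $\Omega(\rho)$. They are $\{(\rho,j):j>i\}$, of length $2-i$, and its complement, of length $w(\rho)-2+i$.
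\end{pro}

\paragraph{Proof}
We use the following elementary fact. If a permutation is composed with a cycle whose points lie in distinct cycles of that permutation, these cycles merge into one. In particular, the product in any order of the transpositions along the edges of a tree is a single cycle \cite{De}.

We argue by induction on the length of the root $r$. Write $F_i=J'\circ F'$ on $\Omega(r)$, where $F'$ and $J'$ are as follows. The map $F'$ acts as $G$ on single zones, and sends a sentence $u\#_kv$, split at its top junction, to $F_k(u)\,\#_k\,F_*(v)$. The map $J'$ is a product of disjoint $5$-cycles, one for each junction $z\in\mathcal T(r)$. The $5$-cycle of $z$ permutes $(z,0)$ and the four sentences
\begin{equation}\label{four}
(z^-,j)\,\#_k\,(z^+,0),\qquad (j,k)=(0,0),\ (1,1),\ (2,0),\ (2,1).
\end{equation}

The map $G$ uses each edge of the tripled tree exactly once. So on single zones $F'$ has one cycle if $r$ has type $\tL$. If $r$ has type $\tR$, it has two cycles, one of which is $\{(r,j):j>i\}$.

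Now fix a junction $z$ and a subscript $k$. By induction and (F3), $\Omega(z^+)$ is one cycle whose length is a power of $3$. By induction again, $F_k$ has two cycles on $\Omega(z^-)$. Their lengths are prime to $3$, because $3$ divides $w(z^-)$. One contains $(z^-,k)$ and the other contains $(z^-,2)$. A product of two cycles of coprime lengths is a cycle. So $F'$ has exactly four cycles on the sentences with top $z$ and at least two zones, and each contains one of the sentences (\ref{four}).

The $5$-cycle of $z$ merges these four cycles into the cycle of $(z,0)$. Doing this for each junction in turn gives the result.
\hfill$\Box$

\section{Mixing}

\begin{lem}\label{absorb}
Let $u$ be a word of $X$ placed at a given position. Every interval that extends far enough beyond $u$ on both sides can be filled, keeping $u$ in place, by a sentence with at least two zones that belongs to some $\Omega(\rho_n)$.
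\end{lem}

\paragraph{Proof}
The zones and walls added below have arbitrary phases and subscripts. We use two operations on complete sentences.

(i) A sentence of type $\tL$ becomes one of type $\tR$ when we put $\lb\,q_R\,\#$ on its left. This follows from (F4), since $\lb\notin\la^*$.

(ii) A sentence of type $\tR$ can be extended on its right to one of type $\tL$, whose root has a tape beginning with $\lb$. First append $\#\,q_L$. By (F4) the root becomes some $\rho_m$. Then append $\#\,z^+$, where $z$ is the junction given by (F5).

Extend $u$ to a sentence, with irreducible form of types $\tL^a\tR^b$. If $a\ge2$, apply (i) to the first block. It then reduces with the second block, and $a+b$ decreases. If $b\ge2$, apply (ii) to the last block, and again $a+b$ decreases. If $a=b=1$, operation (i) leads to $a=0$ and $b=2$. So $u$ extends to a complete sentence.

Using (i) if necessary and then (ii), we may assume that this sentence has type $\tL$ and that the tape of its root begins with $\lb$. For any $k,l\ge0$, put $\lb^kq_R\#$ on its left and then $\#q_L\lb^l$ on its right. Two applications of (F4) show that the result has root $\rho_n$ for the appropriate $n$.
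\hfill$\Box$

\begin{pro}\label{mixing}
The automaton $F$ is topologically mixing.
\end{pro}

\paragraph{Proof}
By Lemma~\ref{absorb}, it is enough to consider two cylinders given by sentences $u,v\in\Omega(\rho)$ that occupy the same interval and have at least two zones each. Here $\rho$ is an $\tR$-root. Put $p=w(\rho)-2$. By Proposition~\ref{cycles}, both $u$ and $v$ lie on the long cycle of $F_0$, which has length $p$, and on the long cycle of $F_1$, which has length $p+1$. Choose $a\ge1$ and $b\ge0$ such that
\[ F_0^a(u)=(\rho,0),\qquad F_1^b(\rho,1)=v. \]
Every integer $t\ge a+b+p^2$ can be written as
\[ t=a+jp+b+j'(p+1),\qquad j,j'\ge0. \]
By (F3), choose an $\tL$-root $\xi$ with $w(\xi)>t$. Let $y\in\Omega(\xi)$ satisfy $F_*^{a+jp}(y)=(\xi,0)$. This is the only visit of $y$ to $(\xi,0)$ between times $1$ and $t$.

Take a configuration that contains $u\,\#_0\,y$ between two walls, with $u$ on the prescribed interval. As long as the middle wall is present, Lemma~\ref{ends} shows that the outer walls are not touched. The two parts evolve by $F_0$ and $F_*$ until time $a+jp$. At that time $J$ turns $(\rho,0)\#_0(\xi,0)$ into $(\rho,1)\#_1(\xi,0)$. The middle wall is not touched again up to time $t$, so the left part now evolves by $F_1$. At time $t$ it equals $F_1^{b+j'(p+1)}(\rho,1)=v$.
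\hfill$\Box$

\section{The speed of perturbations}

\begin{pro}\label{radius}
Every composition of $s$ moves has radius $O(\log(s+2))$.
\end{pro}

Fix a sequence of $s$ moves. In this section time is counted in moves. By (F1) there is an integer $D=O(\log(s+2))$ that bounds the distance between the heads of any two zones at distance at most $s$ in the forest. Put $K=D+3$. By (F2), a junction at distance at most $s$ from its root occupies at most $K$ sites.

We consider initial configurations $x$ with infinitely many walls in both directions. They are dense in $X$. They keep this property under the moves, since a move never removes two consecutive walls.

Suppose that at some time the interval $I$ between two walls carries a complete sentence. To \emph{trace $I$ back}, undo the moves one by one. Stop at time $0$, or as soon as the next inverse move would touch one of the two walls. By Lemma~\ref{moves}, the sentence on $I$ stays complete and keeps its root, and its top travels along at most $s$ edges. Hence, during the tracing:
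\begin{itemize}
\item[(T1)] the head of the top moves by at most $D$;
\item[(T2)] if the top is a junction at one moment and a root at another, then $|I|\le K$.
\end{itemize}
Call a complete sentence \emph{short} if it is a single zone or occupies at most $K$ sites.

\begin{lem}\label{walls}
If a wall of $x$ is touched by one of the $s$ moves, then in $x$ it has a short sentence of type $\tR$ immediately on its left, and a short sentence of type $\tL$ immediately on its right.
\end{lem}

\paragraph{Proof}
Just before the wall is first touched, the zone on its left is an $\tR$-root. Trace this zone back. Its right wall does not stop the tracing, by the choice of the time. Its left wall does not either, by Lemma~\ref{ends}. So its interval carries a complete sentence of type $\tR$ in $x$. If this sentence is not a single zone, its top is a junction, and (T2) applies. The right side is symmetric.
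\hfill$\Box$

\begin{lem}\label{heads}
If there is a head at site $p$ at some time between $0$ and $s$, then $x$ has a head or a wall within distance $2K$ of $p$.
\end{lem}

\paragraph{Proof}
Let $I_0$ be the zone of this head, and trace it back. Suppose that the tracing of an interval $I_k$ stops at a positive time. By Lemma~\ref{ends}, $I_k$ then carries a root whose head is next to the touched wall, and across this wall there is a root of the other type. Together they form a complete sentence on a larger interval $I_{k+1}$. Its top is a junction whose head is next to that wall. Trace $I_{k+1}$ back from this moment. The inverse move that stopped $I_k$ does not stop $I_{k+1}$, so some $I_h$ reaches time $0$.

Let $p'$ be the site of the head of the top of $I_h$ when its tracing begins. If $h=0$, then $p'=p$. If $h=1$, then $|p'-p|\le D+2$ by (T1). If $h\ge2$, then $|I_{h-1}|\le K$ by (T2). This interval contains $p$ and is within distance $2$ of $p'$. In every case $|p'-p|\le K+1$.

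By (T1), the head of the top of $I_h$ at time $0$ is within distance $D$ of $p'$. It is a head of $x$ if the sentence is a single zone, and it is next to a wall of $x$ otherwise. Since $K+D+2\le2K$, the lemma follows.
\hfill$\Box$

\medskip
Let $c$ bound the lengths of all the words rewritten by the moves, and put $L=4K+2c+1$.

\begin{lem}\label{block}
Every word $u$ of $X$ of length $10L$ has a site with one of the following two properties, valid for all $x$ that contain $u$. Either the site holds a wall that is never touched, or it remains at distance more than $c$ from all heads, up to time $s$.
\end{lem}

\paragraph{Proof}
If $u$ contains $L$ consecutive tape letters, the middle one has the second property, by Lemma~\ref{heads}.

Otherwise the middle site of $u$ lies in or next to a zone of length less than $2L$. Every short sentence of $x$ that contains this zone lies inside $u$, together with its two walls. Choose such a sentence $v$ that is maximal for inclusion. The choice depends only on $u$.

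Suppose that $v$ has type $\tL$ and that its right wall is touched. By Lemma~\ref{walls}, a short sentence $v'$ of type $\tR$ ends at the same site as $v$. It differs from $v$ because of its type. It is not a proper final part of $v$, by Lemma~\ref{ends}. So it strictly contains $v$, which contradicts maximality. Hence the right wall of $v$ is never touched. If $v$ has type $\tR$, the same argument applies to its left wall.
\hfill$\Box$

\paragraph{Proof of Proposition \ref{radius}}
Let $x$ and $y$ agree on $[-10L,10L]$, both having infinitely many walls in both directions. Lemma~\ref{block} gives two sites $p^-<0<p^+$ in this interval that work for both configurations. No move changes these sites.

Every rewritten word contains a head, and the words rewritten by the involutions contain walls only at their ends. So a rewritten word that meets the open interval $(p^-,p^+)$ lies within $[p^-,p^+]$. By induction on time, $x$ and $y$ agree on $[p^-,p^+]$ after each move. By density and continuity, the composition has radius at most $10L=O(\log(s+2))$.
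\hfill$\Box$

\paragraph{Proof of Theorem \ref{main}}
The automaton $F$ is reversible, and it is mixing by Proposition~\ref{mixing}. The map $F^n$ is a composition of $(M+1)|n|$ moves, so Proposition~\ref{radius} gives the bound on its radius. Conjugating $X$ to the full shift on $2g$ symbols preserves these properties.
\hfill$\Box$

\section{Questions}

The zones that turn type $\tR$ into type $\tL$ are extremely long compared with the sentences they absorb. This is harmless for topological mixing, but it makes them very rare for the uniform measure.

\begin{question}
Is there a reversible cellular automaton with $r(F^n)=o(n)$ for which the uniform measure is ergodic? Can one also have $r(F^n)=O(\log n)$?
\end{question}

Our alphabet is large and comes from the recursion theorem.

\begin{question}
Does Theorem~\ref{main} hold on the full shift with two symbols? Is there a small explicit example?
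\end{question}

\begin{question}
Can a distortion element of the automorphism group of a full shift, in the group-theoretic sense of \cite{CS}, be topologically transitive?
\end{question}

\begin{thebibliography}{99}

\bibitem{Be} C.~H. Bennett, Logical reversibility of computation, \emph{IBM J. Res. Develop.} 17 (1973), 525--532.

\bibitem{BT} X. Bressaud and P. Tisseur, On a zero speed sensitive cellular automaton, \emph{Nonlinearity} 20 (2007), 1--19; arXiv:1206.5924.

\bibitem{CS} A. Callard and V. Salo, Distortion element in the automorphism group of a full shift, arXiv:2208.00685.

\bibitem{COT} J. Cassaigne, N. Ollinger and R. Torres-Avil\'es, A small minimal aperiodic reversible Turing machine, \emph{J. Comput. System Sci.} 84 (2017), 288--301.

\bibitem{CFK} V. Cyr, J. Franks and B. Kra, The spacetime of a shift endomorphism, \emph{Trans. Amer. Math. Soc.} 371 (2019), 461--488.

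\bibitem{CFKP} V. Cyr, J. Franks, B. Kra and S. Petite, Distortion and the automorphism group of a shift, \emph{J. Mod. Dyn.} 13 (2018), 147--161.

\bibitem{De} J. D\'enes, The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 4 (1959), 63--71.

\bibitem{FMM} M. Finelli, G. Manzini and L. Margara, Lyapunov exponents versus expansivity and sensitivity in cellular automata, \emph{J. Complexity} 14 (1998), 210--233.

\bibitem{GS} P. Guillon and V. Salo, Distortion in one-head machines and cellular automata, \emph{AUTOMATA 2017}, Lecture Notes in Comput. Sci. 10248, 120--138.

\bibitem{Ho} T. Hotanen, Everywhere zero pointwise Lyapunov exponents for sensitive cellular automata, \emph{AUTOMATA 2020}, Lecture Notes in Comput. Sci. 12286, 71--85.

\bibitem{KO} J. Kari and N. Ollinger, Periodicity and immortality in reversible computing, \emph{MFCS 2008}, Lecture Notes in Comput. Sci. 5162, 419--430.

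\bibitem{Ku} P. K\r{u}rka, Languages, equicontinuity and attractors in cellular automata, \emph{Ergodic Theory Dynam. Systems} 17 (1997), 417--433.

\bibitem{LMT} K.-J. Lange, P. McKenzie and A. Tapp, Reversible space equals deterministic space, \emph{J. Comput. System Sci.} 60 (2000), 354--367.

\bibitem{LM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem{Ro} H. Rogers, \emph{Theory of Recursive Functions and Effective Computability}, McGraw-Hill, 1967.

\bibitem{Sh} M.~A. Shereshevsky, Lyapunov exponents for one-dimensional cellular automata, \emph{J. Nonlinear Sci.} 2 (1992), 1--8.

\bibitem{Si} M. Sipser, Halting space-bounded computations, \emph{Theoret. Comput. Sci.} 10 (1980), 335--338.

\bibitem{Ti} P. Tisseur, Cellular automata and Lyapunov exponents, \emph{Nonlinearity} 13 (2000), 1547--1560.

\end{thebibliography}

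\end{document}
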